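\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\EE}{\mathbb E}
\newcommand{\pp}{\mathsf p}
\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\bN}{\boldsymbol\nabla}
\newcommand{\bw}{\mathbf w}
\newcommand{\br}{\boldsymbol\rho}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}

\title[A positive creation formula]{A positive creation formula and Lassalle positivity for Macdonald characters}
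\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the creation operator of Ben Dali and D'Adderio from one row to a rectangular block with a formal number of rows, and we prove that the extended operator is positive. As a consequence, normalized Macdonald characters are polynomials with non-negative integer coefficients in multirectangular coordinates, and we determine the denominator that has to be cleared. This is a $(q,t)$-analog of the full conjecture of Lassalle on Jack characters, which is recovered in the limit.

For one row we obtain a subtraction-free recursion, which strengthens a recent theorem of Jing and Liu. It gives the polynomiality and the integrality in Ben Dali and D'Adderio's Macdonald version of Lassalle's conjecture. It also gives the positivity, as conjectured for at most three rows, and up to an explicit power of $t$ in general.
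\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jack and Macdonald characters}
The power-sum coefficients of Jack polynomials, regarded as functions of the indexing partition, give rise to the Jack characters $\theta^{(\alpha)}_\mu$. Write $\lambda=[s_1^{r_1},\dots,s_k^{r_k}]$ for the partition with $r_i$ rows of length $s_i$, where $s_1\geq\dots\geq s_k$. Lassalle \cite{La} conjectured that $(-1)^{|\mu|}z_\mu\theta^{(\alpha)}_\mu(\lambda)$ is a polynomial with non-negative integer coefficients in $\alpha-1$ and the \emph{multirectangular coordinates} $-s_i$, $r_i$. Ben Dali and Do\l\k{e}ga \cite{BDo} proved this by means of a creation formula, building on work of Chapuy and Do\l\k{e}ga \cite{CD}.

Ben Dali and D'Adderio \cite{BD} found a creation formula for Macdonald polynomials and used it to define Macdonald characters. Their formula is an identity without any positivity, and they proposed two conjectures to supply it. The first one \cite[Conjecture 1]{BD} concerns the creation operator and has been proved by Jing and Liu \cite{JL}. Its variables are not adapted to the Jack limit. The second one \cite[Conjecture 4]{BD} deforms the case $r_1=\dots=r_k=1$ of Lassalle's conjecture. It was tested for $k\leq3$ and $|\mu|\leq7$, and we know of no further progress on it.

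In this paper we prove a positive form of the creation formula in which both the lengths and the multiplicities of the rows are variables.

\subsection{Symmetric functions and the creation formula}
Let $\Lambda$ be the algebra of symmetric functions in $X=x_1+x_2+\cdots$ over $\mathbb Q(q,t)$. Further parameters are adjoined when needed. We use plethystic notation, with $\Exp[X]=\sum_{m\geq0}h_m[X]$, and we set $\cP_Af=\Exp[AX]f$ and $\cT_Af=f[X+A]$. The Hall scalar product is $\langle-,-\rangle$. The Macdonald scalar product is given by
\[
\langle p_\mu,p_\nu\rangle_{q,t}=\delta_{\mu,\nu}z_\mu(q,t),\qquad z_\mu(q,t)=z_\mu\prod_i\frac{1-q^{\mu_i}}{1-t^{\mu_i}}.
\]
We write $\N=\{0,1,\dots\}$, $[m]_t=1+t+\dots+t^{m-1}$ and $[\mu]_t=\prod_i[\mu_i]_t$. Throughout the paper,
\[
q=1+\alpha\gamma,\qquad t=1+\gamma,\qquad b=\alpha-1,\qquad v=1-\gamma w.
\]

For a cell $\Box=(i,j)$ put $\chi(\Box)=q^{j-1}t^{1-i}$, and let $n(\lambda)=\sum_i(i-1)\lambda_i$. The operators $\bN$ and $\bD_v$ multiply the integral Macdonald polynomial $J_\lambda$ by $\prod_{\Box\in\lambda}(-\chi(\Box))$ and $\prod_{\Box\in\lambda}(1-v\chi(\Box))$ respectively. With
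\[
\bG(u,v)=\bD_{1/v}\,\cP_{\frac{uv(1-t)}{1-q}}\,\bD_{1/v}^{-1},
\]
the creation formula \cite[Theorem 1.2]{BD} states that, for $\lambda=[\lambda_1,\dots,\lambda_r]$,
\begin{equation}\label{eq creation}
\bG(u,q^{\lambda_1})\bG(t^{-1}u,q^{\lambda_2})\cdots\bG(t^{1-r}u,q^{\lambda_r})\cdot1=t^{-n(\lambda)}\bN\,\cT_{\frac1{u(1-t)}}J_\lambda[uX].
\end{equation}
The \emph{Macdonald character} $\boldsymbol\theta^{(\alpha,\gamma)}_\mu(\lambda)$ is the coefficient of $(\gamma u)^{|\mu|}p_\mu$ in \eqref{eq creation}. It tends to $\theta^{(\alpha)}_\mu(\lambda)$ as $\gamma\to0$, see \cite[Section 5.3]{BD}.

\subsection{A positive creation formula}
Define the operator $\cD_w$ by
\[
\cD_wJ_\lambda=\prod_{\Box\in\lambda}\frac{\chi(\Box)-v}{\gamma}\;J_\lambda ,
\]
and let $\cT(u,\rho)$ be the algebra automorphism
\[
p_m\longmapsto p_m+u^m\,\frac{(1+\gamma\rho)^m-1}{t^m-1}.
\]
We study the \emph{block operator}
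\[
\cG(u,w,\rho):=\cD_w^{-1}\,\cT(u,\rho)\,\cD_w .
\]
For an integer $r$, the operator $\cG(-\gamma u,w,[r]_t)$ is adjoint to $\bG(t^{r-1}u,v)\cdots\bG(u,v)$, which creates $r$ equal rows in \eqref{eq creation}. Thus $\rho$ is a formal number of rows.

\begin{thm}\label{thm operator}
For any partitions $\mu\vdash n$ and $\nu\vdash d$,
\[
t^{\binom n2-\binom d2}\,\frac{[\mu]_t}{[\nu]_t}\,\big\langle\cG(1,w,\rho)\,p_\mu,\,p_\nu\big\rangle\ \in\ \N[b,\gamma,w,\rho].
\]
\end{thm}

Let $\varepsilon f$ be the constant term of $f\in\Lambda$. For $\bw=(w_1,\dots,w_k)$ and $\br=(\rho_1,\dots,\rho_k)$, set
\begin{equation}\label{eq def K}
K_\mu(\bw,\br):=\varepsilon\,\cG(u_k,w_k,\rho_k)\cdots\cG(u_1,w_1,\rho_1)\,p_\mu,\qquad u_i:=\prod_{j>i}(1+\gamma\rho_j).
\end{equation}
Our main result is the following.

\begin{thm}\label{thm main}
Let $\lambda=[s_1^{r_1},\dots,s_k^{r_k}]$ and $r=r_1+\dots+r_k$. Then
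\begin{equation}\label{eq positive creation}
t^{-n(\lambda)}\bN\,\cT_{\frac1{u(1-t)}}J_\lambda[uX]=\sum_\mu(-\gamma t^{1-r}u)^{|\mu|}\,K_\mu(\bw,\br)\,\frac{p_\mu}{z_\mu(q,t)},
\end{equation}
where $w_i=-\alpha[s_i]_q$ and $\rho_i=[r_i]_t$. Moreover, for indeterminates $\bw,\br$, any $k\geq 1$ and any $\mu\vdash n$, the following hold.
\begin{enumerate}
\item The product $t^{\binom n2}[\mu]_t\,K_\mu(\bw,\br)$ belongs to $\N[b,\gamma,\bw,\br]$. More precisely, it is a sum of monomials in $b,\gamma,\br,\alpha,\bw$, each of total degree at least $\ell(\mu)$ in $\alpha,\bw$.
\item The factor $t^{\binom n2}[\mu]_t$ is optimal: it is the denominator of $K_\mu(\bw,\br)$ in lowest terms.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor Lassalle}
For $\mu\vdash n$, the normalized character
\[
(-1)^n\,t^{\binom n2+(r-1)n}\,z_\mu\,[\mu]_q\;\boldsymbol\theta^{(\alpha,\gamma)}_\mu\big([s_1^{r_1},\dots,s_k^{r_k}]\big)
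\]
is a polynomial in $b,\gamma,-[s_1]_q,\dots,-[s_k]_q,[r_1]_t,\dots,[r_k]_t$ with non-negative integer coefficients.
\end{cor}

At $\gamma=0$ our argument gives a new proof of Lassalle's conjecture, including the integrality; see Remark \ref{rmq Jack}.

\subsection{The case of single rows}
When $\rho=1$ we can say more. The factors $[\mu]_t$ disappear, and $b$ can be replaced by $\alpha=1+b$, which is a stronger form of positivity.

\begin{thm}\label{thm row}
Put $g_0=uw$, and $g_i=\frac u\gamma\,h_i[(1-t^{-1})X]$ for $i\geq1$. For any $\mu$, the function $\cG(u,w,1)\,p_\mu$ is a polynomial with non-negative integer coefficients in $q-1$, $\alpha u$, the $g_i$ and the $p_i$. In particular, for any $\nu$,
\begin{equation}\label{eq JL}
t^{|\nu|}\big\langle\cG(\gamma,w,1)\,p_\mu,\,p_\nu\big\rangle\ \in\ \N[q-1,\,t-1,\,1-v].
\end{equation}
\end{thm}

The polynomial is computed by the subtraction-free recursion of Proposition \ref{prop recursion}. By adjunction, the left-hand side of \eqref{eq JL} is the quantity of \cite[Conjecture 1]{BD}, and Jing and Liu \cite[Theorem D]{JL} proved that it lies in the larger semiring $\N[q-1,t-1,-v]$. The difference matters in the Jack scaling, since $1-v=\gamma w$ whereas $-v=\gamma w-1$.

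In our notation, \cite[Conjecture 4]{BD} asserts that $K_\mu(\bw,1^k)\in\N[b,\gamma,\bw]$.

\begin{thm}\label{thm conj}
For any $k\geq1$ and $\mu\vdash n$, we have $K_\mu(\bw,1^k)\in\mathbb Z[\alpha,\gamma,\bw]$ and
\[
t^{e}\,K_\mu(\bw,1^k)\in\N[\alpha,\gamma,\bw],\qquad\text{where }\ e=\sum_{4\leq j\leq k}\max(n-j,0).
\]
In particular, \cite[Conjecture 4]{BD} holds for every $\mu$ if $k\leq3$, and for every $k$ if $n\leq4$.
\end{thm}

We have not been able to remove the factor $t^e$ when $k\geq4$ and $n\geq5$. In that range the positivity with the conjectured power of $t$ remains open; see Remark \ref{rmq open}.

\subsection{Outline of the paper}
Section \ref{sec prelim} collects the known results that we use. In Section \ref{sec block} we compute how the block operator conjugates multiplication operators, and we deduce Theorems \ref{thm operator} and \ref{thm main}. Section \ref{sec row} is independent of Section \ref{sec block} and contains the proofs of Theorems \ref{thm row} and \ref{thm conj}.

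\section{Preliminaries}\label{sec prelim}

\subsection{Macdonald polynomials}
The following facts are in \cite[Chapter VI]{Ma}. The monic Macdonald polynomial $P_\lambda=P_\lambda(X;q,t)$ is a multiple of $J_\lambda$. It is unchanged under $(q,t)\mapsto(q^{-1},t^{-1})$, and it is regular at $q=t=0$, where it becomes a Schur function. The $P_\lambda$ with $\ell(\lambda)>N$ span the kernel of the restriction to $N$ variables. A translate $P_\lambda[X+A]$ is a combination of the $P_\nu$ with $\nu\subseteq\lambda$, and $\lambda/\nu$ must be a horizontal strip if $A$ is a single variable. In particular $\cG(u,w,\rho)$ is polynomial in $w$, so that $w$ may be specialized freely. With $\cE(z):=\Exp[-zX]$, the dual Cauchy identity reads
\begin{equation}\label{eq Cauchy}
\prod_{i=1}^N\cE(\zeta_i)=\sum_\lambda(-1)^{|\lambda|}P_\lambda(X;q,t)\,P_{\lambda'}(\zeta_1,\dots,\zeta_N;t^{-1},q^{-1}).
\end{equation}

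Let $\dagger$ denote the adjoint for $\langle-,-\rangle_{q,t}$. Operators which are diagonal on the $J_\lambda$ are self-adjoint, and $\cP_{A/(1-q)}^\dagger=\cT_{A/(1-t)}$. Since $\bD_{1/v}=(-\gamma/v)^n\cD_w$ in degree $n$, we have
\begin{equation}\label{eq adjoint}
\bG(u,v)^\dagger=\cG(-\gamma u,w,1),\qquad \cG(u,w,[r]_t)=\prod_{j=0}^{r-1}\cG(t^ju,w,1).
\end{equation}
The second identity holds because $\cT(u,[r]_t)$ is the translation by $u+tu+\dots+t^{r-1}u$.

We also need the five-term relation of Garsia and Mellit \cite{GM}. Transported to the integral form as in \cite[Section 3.4]{BD}, it states that
\[
\bN\,\cP_{\frac{-u}{1-q}}\bN^{-1}\cP_{\frac{-uv}{1-q}}=\bD_{1/v}\,\cP_{\frac{-uv}{1-q}}\bD_{1/v}^{-1}.
\]
Call this operator $\Theta(u)$. The right-hand side gives $\bG(u,v)=\Theta(u)^{-1}\Theta(tu)$. Substituting the left-hand side and taking adjoints, we get
\begin{equation}\label{eq five}
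\bG(u,v)^\dagger=\cT_{\frac{-tuv}{1-t}}\ \bG(u,0)^\dagger\ \cT_{\frac{uv}{1-t}}.
\end{equation}

\subsection{Nonsymmetric Macdonald polynomials}\label{ssec nonsym}
We follow the conventions of \cite{BF}; see also \cite{Ma2}. On polynomials in $x_1,\dots,x_N$, let $\mathsf s_i$ exchange $x_i$ and $x_{i+1}$, and put
\begin{gather*}
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(\mathsf s_i-1),\qquad \omega F=F(qx_N,x_1,\dots,x_{N-1}),\\
\xi=t^{1-N}T_1\cdots T_{N-1}\omega,\qquad \Phi=x_NT_{N-1}^{-1}\cdots T_1^{-1}=t^{1-N}T_{N-1}\cdots T_1x_1 .
\end{gather*}
The nonsymmetric Macdonald polynomials $E_\eta$, $\eta\in\N^N$, form a basis, and the following hold.
\begin{itemize}
\item[(a)] $\xi E_\eta=q^{\eta_1}t^{-\#\{i\,:\,\eta_i>\eta_1\}}E_\eta$.
\item[(b)] $\Phi E_\eta$ is a nonzero multiple of $E_{(\eta_2,\dots,\eta_N,\eta_1+1)}$.
\item[(c)] The span of the $E_\eta$ with $\eta$ a rearrangement of $\lambda$ is stable under the $T_i$ and contains $P_\lambda(x_1,\dots,x_N)$.
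\item[(d)] The algebra generated by the $T_i$ contains the Hecke symmetrizer
\[
F\longmapsto\Sym\Big(F\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Big),
\]
where $\Sym$ is the sum over all permutations of the variables.
\end{itemize}
We extend $\cD_w$ to all polynomials by letting it act on the span in (c) by its eigenvalue on $P_\lambda$. It then commutes with the $T_i$ and with $\xi$. The eigenvalue in (a) is $\chi(\Box)$, where $\Box$ is the cell that (b) adds to the decreasing rearrangement of $\eta$. Hence
\begin{equation}\label{eq D Phi}
\cD_w\Phi=\Phi\,\frac{\xi-v}\gamma\,\cD_w\qquad\text{and}\qquad\cD_w\,x_1=x_1\,\frac{\xi-v}\gamma\,\cD_w .
\end{equation}

\section{A positive creation formula}\label{sec block}

In this section $u,w,\rho$ are indeterminates, and we abbreviate $\cD_w$, $\cT(u,\rho)$ and $\cG(u,w,\rho)$ to $\cD$, $\cT$ and $\cG$. Set
\[
G(z):=\Exp[(t-1)zX]=1+\gamma Q(z),\qquad Q(z)=\sum_{m\geq1}Q_mz^m,\qquad \pp(z)=\sum_{m\geq1}\pp_mz^m,
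\]
where $\pp_m:=[m]_tp_m$. Then
\begin{equation}\label{eq Q p}
zG'(z)=\gamma\,\pp(z)G(z),\qquad Q_m=\sum_{\nu\vdash m}\gamma^{\ell(\nu)-1}\frac{\pp_\nu}{z_\nu}.
\end{equation}

\subsection{The Lax operator}
Let $V=\Lambda[y]$, with $\deg y=1$. Let $\pi$ be the evaluation at $y=0$, and let $SF=(F-\pi F)/y$. Thus $Sy=1$, $yS=1-\pi$ and $S\pi=0$. Let $\sigma$ be the algebra automorphism of $V$ given by
\[
\sigma(y)=qt^{-1}y,\qquad\sigma(p_m)=p_m+(q^m-1)t^{-m}y^m .
\]
Note that $\pi\sigma=\pi$. We define
\[
Z:=G(S)\,\sigma,\qquad L:=\frac{Z-v}\gamma,\qquad A:=LS .
\]
The operator $Z$ is a form of the Lax operator of Nazarov and Sklyanin \cite{NS1,NS2}, whose spectral theory is developed in \cite{Mi}. The next lemma belongs to that circle of ideas, and related formulas appear in \cite{CD,BBD}. We prove it in our conventions.

\begin{lem}\label{lem Lax}
The operator $\cD$ extends to an invertible graded operator on $V$ which commutes with $Z$ and $\pi$, and which satisfies
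\[
\cD y\cD^{-1}=yL,\qquad \cD^{-1}S\cD=A .
\]
\end{lem}

\begin{proof}
In degrees less than $N$, the substitution $X=x_1+\dots+x_N$, $y=x_1$ identifies $V$ with the polynomials which are symmetric in $x_2,\dots,x_N$. We claim that $\xi$ acts there as $Z$. For $F=y^jf[X]$ we have $\omega F=(qx_N)^jf[X+(q-1)x_N]$, which is $\sigma F$ evaluated at $y=tx_N$. The $T_i$ commute with symmetric functions, so it suffices to show that $t^{1-N}T_1\cdots T_{N-1}$ sends $x_N^j$ to $G(S)(y/t)^j$. Iterating
\[
T_i\,\frac1{1-zx_{i+1}}=\frac{t-zx_{i+1}}{(1-zx_i)(1-zx_{i+1})}
\]
gives
\[
t^{1-N}T_1\cdots T_{N-1}\frac1{1-zx_N}=\frac1{1-zx_1}\prod_{i\geq2}\frac{1-zx_i/t}{1-zx_i}=\frac{G(z/t)}{1-zy/t}=G(S)\frac1{1-zy/t},
\]
which proves the claim.

The symmetry in $x_2,\dots,x_N$ means that $T_iF=tF$ for $i\geq2$. It is therefore preserved by the extension of $\cD$ from Section \ref{ssec nonsym}. This extension commutes with $Z$, and \eqref{eq D Phi} gives
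\[
\cD(f+yF)=\cD f+yL\,\cD F\qquad(f\in\Lambda,\ F\in V).
\]
This formula determines $\cD$ by induction on the degree, so the extension does not depend on $N$. It also gives $\cD\pi=\pi\cD$, $\cD y=yL\cD$ and $S\cD=L\cD S=\cD A$.
\end{proof}

\subsection{Conjugation by the block operator}
We extend $\cT$ to $V$ by $\cT y=y$. Then $\cG=\cD^{-1}\cT\cD$ acts on $V$, preserves $\Lambda$ and commutes with $\pi$. For an operator $O$, write $\widehat O=\cG O\cG^{-1}$. Put
\[
\tilde u=(1+\gamma\rho)u,\qquad B=(1-uA)^{-1},\qquad\widetilde B=(1-\tilde uA)^{-1},\qquad C=B\widetilde B^{-1}=1-\gamma\rho uAB .
\]
These series are finite on each element of $V$, since $A$ lowers the degree.

\begin{lem}\label{lem conj}
We have $\widehat Z=C^{-1}Z$ and $\widehat y=y+\rho u\,(1-\pi)\widetilde BZ$.
\end{lem}

\begin{proof}
The operator $\cT$ commutes with $y$, $S$ and $\sigma$, and it sends $G(z)$ to $\frac{1-uz}{1-\tilde uz}G(z)$. Therefore
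\[
\cT Z\cT^{-1}=\frac{1-uS}{1-\tilde uS}\,Z=Z+\gamma\rho u\,S(1-\tilde uS)^{-1}Z ,
\]
and consequently $\cT\,yL\,\cT^{-1}=yL+\rho u(1-\pi)(1-\tilde uS)^{-1}Z$. It remains to conjugate both identities by $\cD^{-1}$ and to use Lemma \ref{lem Lax}.
\end{proof}

We regard symmetric functions as multiplication operators on $\Lambda$. Let $\cQ_z:V\to\Lambda[[z]]$ be the $\Lambda$-linear map $y^j\mapsto\sum_{m\geq1}Q_{j+m}z^m$, and define a series of operators on $\Lambda$ by
\begin{equation}\label{eq R}
R(z):=\rho\Big(\cQ_z\,(u\sigma S)\,B+z\,\pi B\,(uL)+z\rho\,\pi\,(uA)\,B\widetilde B\,(uZ)\Big)(1-z\widehat y)^{-1}.
\end{equation}
It has no constant term in $z$. The following factorization is the key step. Its shape was suggested by Wilson's rank-one formula for Calogero--Moser wave functions \cite{Wi}.

\begin{prop}\label{prop factor}
As operators on $\Lambda$, we have $\widehat G(z)^{-1}=G(z)^{-1}\big(1-\gamma R(z)\big)$. Consequently,
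\begin{equation}\label{eq hats}
\widehat Q=(1-\gamma R)^{-1}(Q+R),\qquad \widehat\pp=\pp+(1-\gamma R)^{-1}\big(zR'+\gamma[R,\pp]\big),
\end{equation}
where all the series are taken at $z$.
\end{prop}

\begin{proof}
Write $G(z)=\sum G_mz^m$ and $G(z)^{-1}=\sum\overline G_mz^m$. The map $\pi Z^{-1}=\pi G(S)^{-1}$ is $\Lambda$-linear and sends $y^m$ to $\overline G_m$. Hence, for $f\in\Lambda$,
\begin{equation}\label{eq ev1}
\pi Z^{-1}(1-zy)^{-1}f=G(z)^{-1}f .
\end{equation}
For $m\geq1$ we have $\sum_{i\leq j}G_i\overline G_{j+m-i}=-\sum_{l=1}^mG_{j+l}\overline G_{m-l}$, and the left-hand side is $\pi Z^{-1}y^mG(S)y^j$. Multiplying by $z^m$, summing over $m$ and composing with $\sigma$, we get
\begin{equation}\label{eq ev2}
\pi Z^{-1}(1-zy)^{-1}\,zyZ=-\gamma\,G(z)^{-1}\cQ_z\,\sigma .
\end{equation}

Next, from $\gamma Ay=Z-v$, $C\pi=\pi$ and $yS=1-\pi$ we obtain
\begin{align*}
C\widehat y&=y-\rho uB(Z-v)+\rho u\big(BZ-\pi\widetilde BZ\big),\\
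yC&=y-\rho u\,yZSB+\rho uv(1-\pi)B .
\end{align*}
Their difference is $\rho u\big(yZSB-\pi(\widetilde BZ-vB)\big)$. Since $\widetilde B-B=\gamma\rho uAB\widetilde B$, this can be written
\begin{equation}\label{eq commutator}
C\widehat y-yC=\rho u\Big(yZSB-\gamma\,\pi\big(BL+\rho uAB\widetilde BZ\big)\Big).
\end{equation}

Fix $f\in\Lambda$ and put $F=(1-z\widehat y)^{-1}f$. Conjugating \eqref{eq ev1} by $\cG$ and using Lemma \ref{lem conj} gives $\widehat G(z)^{-1}f=\pi Z^{-1}CF$. Since $Cf=f$, we have
\[
(1-zy)\,CF=f+z\,(C\widehat y-yC)F .
\]
We apply $\pi Z^{-1}(1-zy)^{-1}$ to this equation. By \eqref{eq ev1}, \eqref{eq ev2} and \eqref{eq commutator}, the result is $\widehat G(z)^{-1}f=G(z)^{-1}\big(f-\gamma R(z)f\big)$.

Inverting gives $\widehat G=(1-\gamma R)^{-1}G$, which is the first formula in \eqref{eq hats}. By \eqref{eq Q p} we have $z\partial_zG^{-1}=-\gamma G^{-1}\pp$, and so $z\partial_z\widehat G^{-1}=-\gamma\widehat G^{-1}\widehat\pp$. Differentiating the factorization therefore gives $(1-\gamma R)\widehat\pp=\pp(1-\gamma R)+zR'$, which is the second formula.
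\end{proof}

\subsection{Positivity}
For $\ell\geq0$, let $\cC_\ell$ be the set of finite sums of products of
\[
b,\ \gamma,\ \rho\qquad\text{and}\qquad\alpha,\ w,\ \pp_m,\ Q_m\quad(m\geq1),
\]
in which each product has at least $\ell$ factors from the second list. Note that $1,q,t\in\cC_0$. We write $\cC_\ell[y]_d$ for the homogeneous elements of degree $d$ of $V$ whose coefficients in $y$ lie in $\cC_\ell$. Put $\delta=(\sigma-1)/\gamma$, so that
\begin{equation}\label{eq L}
L=w+\delta+Q(S)\sigma,\qquad \pi L=w\pi+\pi Q(S)\sigma .
\end{equation}

\begin{lem}\label{lem delta}
Each of $\delta,\sigma,Z,L$ maps $\cC_\ell[y]_d$ into $t^{-d}\,\cC_\ell[y]_d$.
\end{lem}

\begin{proof}
By $\sigma=1+\gamma\delta$ and \eqref{eq L}, it is enough to treat $\delta$. By the rule $\delta(FF')=\delta(F)F'+\sigma(F)\delta(F')$, it is enough to treat the generators. We have
\[
t\,\delta(y)=by,\qquad t^m\delta(\pp_m)=\alpha[m]_q[m]_t\,y^m,\qquad \sum_{m\geq1}t^m\delta(Q_m)z^m=\frac{\alpha zy\,G(tz)}{(1-zy)(1-qtzy)} .
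\]
The last formula comes from $\sigma\big(G(tz)\big)=G(tz)\frac{(1-qzy)(1-tzy)}{(1-zy)(1-qtzy)}$. The last two expressions contain a factor $\alpha$, so the index $\ell$ is preserved.
\end{proof}

To keep track of the powers of $t$, set
\[
\kappa(d,j)=\binom{d+j}2-\binom d2=dj+\binom j2,
\]
and let $\cV_\ell$ be the set of finite sums of elements $u^jt^{-\kappa(d,j)}F$ with $d,j\geq0$ and $F\in\cC_\ell[y]_d$. We call an operator $O$ \emph{positive} if
\[
O\,\cV_\ell\subseteq\cV_\ell\quad\text{and}\quad[O,\pp_m]\,\cV_\ell\subseteq\cV_{\ell+1}\qquad\text{for all }\ell\geq 0,\ m\geq1 .
\]
By the Leibniz rule, sums and products of positive operators are positive.

\begin{lem}\label{lem R}
Every coefficient of $R(z)$ and of $[R(z),\pp(z)]$ maps $\pi\cV_\ell$ into $\pi\cV_{\ell+1}$.
\end{lem}

\begin{proof}
Consider first $y$, $\pi$, $1-\pi$, the coefficients of $\cQ_z$, and the multiplications by elements of $\cC_0$. These operators are $\Lambda$-linear, they preserve each $\cC_\ell[y]$, and they do not lower the degree. Since $\kappa(d,j)$ is non-decreasing in $d$ and $t\in\cC_0$, they are positive.

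Now let $O\in\{\sigma,Z,L\}$. We claim that $uO$ and $uOS$ are positive. The operator $S$ commutes with $\pp_m$, and
\[
[\sigma,\pp_m]=\gamma\,\delta(\pp_m)\,\sigma,\qquad[Z,\pp_m]=\gamma[L,\pp_m],\qquad[L,\pp_m]=G(S)\,\delta(\pp_m)\,\sigma,
\]
where $t^m\delta(\pp_m)\in\cC_1[y]_m$. By Lemma \ref{lem delta}, both $O$ and $OS$ send $\cC_\ell[y]_d$ into $t^{-d'}\cC_\ell[y]_{d'}$, where $d'\geq d-1$ is the degree of the image. The same holds for their commutators with $\pp_m$, with $\ell+1$ in the target. The claim follows from
\[
\kappa(d',j+1)=\kappa(d'+1,j)+d'\geq\kappa(d,j)+d' .
\]

Hence $uA$, $B$, $\widetilde B$ and $\widehat y$ are positive, and so are the coefficients of \eqref{eq R}. This proves the statement about $[R,\pp]$. Finally, once $B$ is expanded, the leftmost factor of each term of \eqref{eq R} is $\cQ_z$, $u\pi L$ or $u\pi LS$. By \eqref{eq L}, each of these contributes a factor $w$ or $Q_m$, and therefore raises $\ell$ by one.
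\end{proof}

\begin{prop}\label{prop cone}
If $f\in\cC_\ell$ is homogeneous of degree $n$, then the component of degree $d$ of $\cG f$ lies in $u^{n-d}\,t^{\binom d2-\binom n2}\,\cC_\ell$.
\end{prop}

\begin{proof}
By \eqref{eq hats} and Lemma \ref{lem R}, the operators $\widehat\pp_m$ and $\widehat Q_m$ map $\pi\cV_i$ into $\pi\cV_{i+1}$ for every $i$. Since $\cG1=1$, we have $\cG(f_1\cdots f_l)=\widehat f_1\cdots\widehat f_l\cdot1$ for any symmetric functions $f_1,\dots,f_l$. Therefore $\cG f\in\pi\cV_\ell$. Its component of degree $d$ is the term in $u^{n-d}$, and $\kappa(d,n-d)=\binom n2-\binom d2$.
\end{proof}

\subsection{Proof of Theorems \ref{thm operator} and \ref{thm main}}

\begin{proof}[Proof of Theorem \ref{thm operator}]
Since $z_\nu z_{\nu'}$ divides $z_{\nu\cup\nu'}$, the $\N[b,\gamma,w,\rho]$-span of the functions $\pp_\nu/z_\nu$ is closed under multiplication. By \eqref{eq Q p} it contains $\cC_0$. It remains to apply Proposition \ref{prop cone} to $\pp_\mu=[\mu]_tp_\mu$.
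\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We pair \eqref{eq creation} with $p_\mu$ and use \eqref{eq adjoint}. The result is homogeneous of degree $|\mu|$ in the first arguments of the operators. After extracting the factor $(-\gamma t^{1-r}u)^{|\mu|}$, row $j$ contributes the operator $\cG(t^{r-j},-\alpha[\lambda_j]_q,1)$. By \eqref{eq adjoint}, the rows of the $i$-th block combine into $\cG(t^{r_{i+1}+\dots+r_k},w_i,[r_i]_t)$. Since $t^{r_j}=1+\gamma[r_j]_t$, this proves \eqref{eq positive creation}.

For (1), we apply Proposition \ref{prop cone} $k$ times, starting from $\pp_\mu\in\cC_{\ell(\mu)}$. By linearity we may allow all the $\rho_i$ and $w_i$ in the definition of $\cC_\ell$. Each $u_i$ lies in $\N[\gamma,\br]$, and the powers of $t$ telescope to $t^{-\binom n2}$.

For (2), setting $\rho_2=\dots=\rho_k=0$ reduces the statement to $k=1$. Write $p_\mu=\sum_{\lambda\vdash n}a_\lambda P_\lambda$, and treat $T=1+\gamma\rho$ as a plethystic variable. Then
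\[
K_\mu(w,\rho)=\sum_{\lambda\vdash n}a_\lambda\,P_\lambda\Big[\frac{T-1}{t-1}\Big]\prod_{\Box\in\lambda}\Big(w+\frac{\chi(\Box)-1}\gamma\Big).
\]
The coefficient of $w^n\rho^n$ is $\gamma^{n-\ell(\mu)}/[\mu]_t$, so $[\mu]_t$ divides the denominator. At $q=t=0$ the first two factors of each term are regular, and $a_{1^n}=\pm1$. The product over the cells becomes regular after multiplication by $t^{n(\lambda)}$, and $n(\lambda)<\binom n2$ unless $\lambda=1^n$. Hence, for $n\geq1$, the value of $t^{\binom n2}K_\mu$ at $q=t=0$ is $\pm w\,e_n[1-T]\neq0$. Thus $t^{\binom n2}$ divides the denominator as well, and we conclude by (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor Lassalle}]
We have $z_\mu(q,t)=z_\mu\alpha^{\ell(\mu)}[\mu]_q/[\mu]_t$. By \eqref{eq positive creation}, the normalized character equals $\alpha^{-\ell(\mu)}t^{\binom n2}[\mu]_tK_\mu$ with $w_i=\alpha\cdot(-[s_i]_q)$. The claim is then Theorem \ref{thm main}(1).
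\end{proof}

For example, when $k=1$,
\[
t\,[2]_t\,K_{[2]}=w\rho\,\big(t(2+\gamma\rho)w+(1+q+\alpha\gamma t)\rho+2b+\alpha\gamma\big).
\]

\begin{rmq}\label{rmq Jack}
The proof of Theorem \ref{thm main}(1) applies equally to $Q_{\mu_1}\cdots Q_{\mu_\ell}\in\cC_{\ell(\mu)}$ in place of $\pp_\mu$. By \eqref{eq Q p}, this product is $p_\mu$ at $\gamma=0$, and every $K_\nu$ is regular there. Therefore
\[
(-1)^{|\mu|}z_\mu\theta^{(\alpha)}_\mu(\lambda)=\alpha^{-\ell(\mu)}K_\mu\big|_{\gamma=0}\in\N[b,-s_1,\dots,-s_k,r_1,\dots,r_k],
\]
which is the theorem of Ben Dali and Do\l\k{e}ga \cite{BDo}.
\end{rmq}

\section{The case of single rows}\label{sec row}

In this section $\cG=\cG(u,w,1)$.

\subsection{An explicit formula}
For $I\subseteq\{1,\dots,N\}$, put
\[
H_I=q^{\binom{|I|}2}\prod_{i\in I,\,j\notin I}\frac{\zeta_i-q\zeta_j}{\zeta_i-\zeta_j}.
\]
The next formula is a variant of the raising operators of Kirillov and Noumi \cite{KN}. A reduction to $v=0$ and a Hall--Littlewood kernel are also used in \cite{JL}.

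\begin{prop}\label{prop KN}
For every $N\geq0$,
\[
\cG\prod_{i=1}^N\cE(\zeta_i)=\sum_IH_I\prod_{i\in I}\Big(-\frac{u\zeta_i}\gamma\,\cE(\zeta_i/t)\Big)\prod_{j\notin I}\Big(1+\frac{uv\zeta_j}\gamma\Big)\cE(\zeta_j).
\]
\end{prop}

\begin{proof}
Let $\nabla_0$ be the operator with eigenvalues $\prod_{\Box\in\lambda}\chi(\Box)$, extended to all polynomials in $N$ variables as in Section \ref{ssec nonsym}. Let $x_I=\prod_{i\in I}x_i$, let $\tau_I$ multiply $x_i$ by $q$ for each $i\in I$, and let $I_0=\{N-m+1,\dots,N\}$. By \eqref{eq D Phi} at $v=0$, we have $\nabla_0\Phi=\Phi\xi\nabla_0=t^{1-N}x_N\omega\nabla_0$. Thus, for symmetric $f$,
\[
\nabla_0\Phi^mf=t^{m(1-N)}x_{I_0}\tau_{I_0}\nabla_0f .
\]
For $f=1$ the left-hand side is $t^{-\binom m2}\Phi^m1$, by (b). Since $\Phi$ commutes with symmetric functions, we deduce that $\nabla_0(x_{I_0}f)=t^{-\binom m2}x_{I_0}\tau_{I_0}\nabla_0f$. We apply the symmetrizer (d), which commutes with $\nabla_0$, and we use $\sum_{|I|=m}x_I\prod_{i\in I,j\notin I}\frac{x_i-x_j/t}{x_i-x_j}=e_m$ (see \cite[III.(2.8)]{Ma}). This gives
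\begin{equation}\label{eq nabla e}
\nabla_0\,e_m\,\nabla_0^{-1}=t^{-\binom m2}\sum_{|I|=m}x_I\prod_{i\in I,\,j\notin I}\frac{x_i-x_j/t}{x_i-x_j}\ \tau_I
\end{equation}
on symmetric polynomials.

The weight $\chi$ is unchanged if we transpose the cell and replace $(q,t)$ by $(t^{-1},q^{-1})$. Hence $\nabla_0$, acting on the kernel \eqref{eq Cauchy} in $X$, has the same effect as $\nabla_0$ acting in $\zeta$ with these parameters. Moreover $\cT_u$ multiplies the kernel by $\prod_i(1-u\zeta_i)$. So, for $v=0$, the operator $\cG$ acts on the kernel as $\sum_m(-u/\gamma)^m\nabla_0e_m\nabla_0^{-1}$ in the variables $\zeta$. The case $v=0$ is then \eqref{eq nabla e} with parameters $(t^{-1},q^{-1})$.

For general $v$ we use \eqref{eq five}. The two translations multiply the term indexed by $I$ by
\[
\Exp\Big[-\frac{uv}{1-t}\Big(\sum_i\zeta_i-\sum_{i\in I}\zeta_i-t\sum_{j\notin I}\zeta_j\Big)\Big]=\prod_{j\notin I}(1-uv\zeta_j).
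\]
By \eqref{eq adjoint}, it remains to replace $u$ by $-u/\gamma$.
\end{proof}

\subsection{A subtraction-free recursion}
We view $\cG$ as a translation by a second alphabet $Y$, followed by an average over $Y$. This is modelled on Anderson's treatment of interlacing integrals \cite{An}. For $f\in\Lambda$, define
\[
\EE\big(f[Y]\big):=\big(\cG f[X'-X]\big)\big|_{X'=X},
\]
where $\cG$ acts in the alphabet $X'$. We extend $\EE$ linearly over the symmetric functions in $X$. Then
\begin{equation}\label{eq G E}
\cG f=\EE\big(f[X+Y]\big).
\end{equation}
For a symmetric function $f$ in $Y$, define $f_1,f_2,\dots$, and also $c_1,c_2,\dots$, by
\[
f[Y+(q-1)x]=f+(q-1)\sum_{j\geq1}f_jx^j,\qquad\cE_Y(z):=\Exp[-zY]=1-\sum_{m\geq1}c_mz^m .
\]
With the $g_i$ of Theorem \ref{thm row}, put
\[
\Omega(z):=u\,\frac{\cE(z/t)}{\cE(z)}=u+\gamma\sum_{i\geq1}g_iz^i,\qquad M(z)=\sum_{i\geq0}M_iz^i:=\frac{\Omega(z)}{\cE_Y(z)} .
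\]
Thus $\alpha M_i=\alpha u\,h_i[Y]+(q-1)\sum_{l=1}^ig_l\,h_{i-l}[Y]$.

\begin{prop}\label{prop recursion}
We have $\EE(1)=1$ and, for any $m\geq1$ and any symmetric function $f$ in $Y$,
\[
\EE(c_mf)=g_{m-1}\EE(f)+\sum_{j\geq1}\Big((q-1)\,g_{m+j-1}\EE(f_j)+\sum_{i=0}^{j-1}\EE\big(c_{m+j-1-i}\cdot\alpha M_i\cdot f_j\big)\Big).
\]
\end{prop}

\begin{proof}
It is enough to take $f=\prod_{i=1}^N\cE_Y(\zeta_i)$, since the coefficients of these products span all symmetric functions. Put $a(z)=1+uvz/\gamma$ and $\beta(z)=-z\Omega(z)/\gamma$. By Proposition \ref{prop KN},
\[
\EE(f)=W(\zeta_1,\dots,\zeta_N):=\sum_IH_I\prod_{i\in I}\beta(\zeta_i)\prod_{j\notin I}a(\zeta_j).
\]
Let $\Pi_i^I=\prod_{j\in I\setminus\{i\}}\frac{\zeta_i-q\zeta_j}{\zeta_i-\zeta_j}$, and write $\Pi_i$ when $I=\{1,\dots,N\}$. We have the partial fraction expansions
\begin{equation}\label{eq PF}
\prod_{j\in I}\frac{x-q\zeta_j}{x-\zeta_j}=q^{|I|}+\sum_{i\in I}\frac{(1-q)x}{x-\zeta_i}\,\Pi_i^I=1+\sum_{i\in I}\frac{(1-q)\zeta_i}{x-\zeta_i}\,\Pi_i^I .
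\end{equation}
Write $\zeta=(\zeta_1,\dots,\zeta_N)$. We claim that
\begin{equation}\label{eq W}
W(z,\zeta)=\Big(a(z)+\beta(z)\prod_{j}\frac{z-q\zeta_j}{z-\zeta_j}\Big)W(\zeta)+\sum_i\frac{(1-q)z}{\zeta_i-z}\,\Pi_i\,\beta(\zeta_i)\,W(z,\zeta\setminus\zeta_i).
\end{equation}
Treat the values of $a$ and $\beta$ as independent variables. Compare the coefficients of $\prod_{i\in I}\beta(\zeta_i)\prod_{j\notin I}a(\zeta_j)$ multiplied by $a(z)$, and then by $\beta(z)$. After removing common factors, the two identities to be proved are
\[
1=\prod_{i\in I}\frac{\zeta_i-z}{\zeta_i-qz}+q^{1-|I|}\sum_{i\in I}\frac{(1-q)z}{\zeta_i-qz}\,\Pi_i^I,\qquad
q^{|I|}=\prod_{i\in I}\frac{z-q\zeta_i}{z-\zeta_i}+\sum_{i\in I}\frac{(1-q)z}{\zeta_i-z}\,\Pi_i^I .
\]
These are the first expansion in \eqref{eq PF} at $x=qz$ and at $x=z$. This proves \eqref{eq W}.

By the second expansion in \eqref{eq PF}, equation \eqref{eq W} can be rewritten as
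\[
\EE\big(\cE_Y(z)f\big)=\big(a(z)+\beta(z)\big)\EE(f)+\alpha z\sum_i\Pi_i\zeta_i\ \EE\Big(f\,\cE_Y(z)\,\frac{M(z)-M(\zeta_i)}{z-\zeta_i}\Big).
\]
The same expansion gives $f_j=-f\sum_i\Pi_i\zeta_i^j$. Moreover $a(z)+\beta(z)=1-\sum_{m\geq1}g_{m-1}z^m$. Hence
\[
\EE\big(\cE_Y(z)f\big)=\Big(1-\sum_{m\geq1}g_{m-1}z^m\Big)\EE(f)-\alpha\sum_{j\geq1}\EE\Big(f_j\,z^{1-j}\,\cE_Y(z)\sum_{i\geq j}M_iz^i\Big).
\]
Finally, $\cE_Y(z)\sum_{i\geq j}M_iz^i=\Omega(z)-\cE_Y(z)\sum_{i<j}M_iz^i$. Extracting the coefficient of $z^m$ gives the proposition.
\end{proof}

\begin{cor}\label{cor E}
If $f$ is a product of functions $p_m[Y]$ and $h_m[Y]$, of total degree $n$, then $\EE(f)\in\N[q-1,\alpha u,g_0,g_1,\dots]$. The polynomial can be taken homogeneous of degree $n$, where $q-1$, $\alpha u$ and $g_i$ have degrees $0$, $1$ and $i+1$.
\end{cor}

\begin{proof}
Let $\mathcal A$ be the semiring generated by $q-1$ and the $p_m[Y]$, $h_m[Y]$. We have
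\[
p_m[Y+(q-1)x]=p_m+(q-1)[m]_qx^m,\qquad h_m[Y+(q-1)x]=h_m+(q-1)\sum_{j\geq1}q^{j-1}h_{m-j}x^j .
\]
Hence $f\in\mathcal A$ implies $f_j\in\mathcal A$. Moreover $p_m=\sum_jjc_jh_{m-j}$ and $h_m=\sum_jc_jh_{m-j}$. So every homogeneous element of $\mathcal A$ of positive degree is a sum of terms $c_mf$ with $f\in\mathcal A$. In Proposition \ref{prop recursion}, every argument of $\EE$ on the right-hand side has smaller degree in $Y$ than $c_mf$, and the identity is homogeneous. The result follows by induction on this degree.
\end{proof}

\subsection{Proof of Theorems \ref{thm row} and \ref{thm conj}}
For $i\geq1$ we have
\begin{equation}\label{eq g p}
g_i=u\,t^{-i}\sum_{\nu\vdash i}\gamma^{\ell(\nu)-1}[\nu]_t\,\frac{p_\nu}{z_\nu}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm row}]
The first statement follows from \eqref{eq G E} and Corollary \ref{cor E}. For $u=\gamma$ we have $\alpha u=q-1$ and $g_0=1-v$. By \eqref{eq g p}, each $t^ig_i$ with $i\geq1$ lies in the $\N[\gamma]$-span of the $p_\nu/z_\nu$. This span is closed under multiplication and contains the $p_i$, which gives \eqref{eq JL}.
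\end{proof}

\begin{proof}[Proof of Theorem \ref{thm conj}]
Define $\Psi_0=\varepsilon$ and $\Psi_j=\Psi_{j-1}\circ\cG(t^{j-1},w_{k+1-j},1)$, so that $K_\mu(\bw,1^k)=\Psi_k(p_\mu)$. Each factor $\cG$ removes a horizontal strip. Hence $\Psi_{j-1}$ vanishes on the $P_\lambda$ with $\ell(\lambda)\geq j$, and $\Psi_{j-1}(f)$ depends only on $f(x_1,\dots,x_{j-1})$. In these variables, and with $u=t^{j-1}$, we have $\Omega(z)=\prod_{l<j}\big(1+\frac\gamma{1-zx_l}\big)$. That is, for $i\geq1$,
\begin{equation}\label{eq g finite}
g_i=\sum_{\emptyset\neq I\subseteq\{1,\dots,j-1\}}\gamma^{|I|-1}\,h_i(x_l:l\in I).
\end{equation}

This is a $\mathbb Z[\gamma]$-combination of the $h_\nu(x_1,\dots,x_{j-1})$. By \eqref{eq G E}, Corollary \ref{cor E} and induction on $j$, we get $\Psi_j(h_\nu)\in\mathbb Z[\alpha,\gamma,\bw]$ for every $\nu$. Since $p_\mu$ is an integral combination of the $h_\nu$, this proves the first statement.

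It remains to determine the signs. Let $e_j=\sum_{4\leq i\leq j}\max(n-i,0)$. We show by induction on $j$ that $t^{e_j}\Psi_j(p_\nu)$ has non-negative coefficients whenever $|\nu|\leq n$. Expand $\cG(t^{j-1},w_{k+1-j},1)\,p_\nu$ by \eqref{eq G E} and Corollary \ref{cor E}. For $j=1,2,3$, formula \eqref{eq g finite} allows us to replace $g_i$, for $i\geq1$, by $0$, $p_i$ and $p_i+\gamma h_i$ respectively. These are non-negative combinations of power-sum functions. For $j\geq4$ we use \eqref{eq g p} instead. Suppose that the factors $g_i$ of a monomial with $i\geq1$ are $g_{i_1},\dots,g_{i_l}$, where $l\geq1$. By homogeneity $\sum_a(i_a+1)\leq n$. So the total exponent of $t$ coming from the prefactors in \eqref{eq g p} is
\[
\sum_{a=1}^l(j-1-i_a)\geq j-n\geq e_{j-1}-e_j .
\]
This completes the induction.
\end{proof}

\begin{rmq}\label{rmq open}
This argument cannot give $e=0$ for $k\geq4$. In three variables, the coefficient of $\gamma$ in \eqref{eq g finite} is
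\[
\frac12\sum_{a=1}^{i-1}p_ap_{i-a}+\frac{5-i}2\,p_i .
\]
It has no monomial divisible by $x_1x_2x_3$, so a non-negative expansion in power sums could only involve $p_\nu$ with $\ell(\nu)\leq2$. These are linearly independent, so no such expansion exists for $i\geq6$. An induction on rows for the remaining cases of \cite[Conjecture 4]{BD} would therefore need a larger cone than the one spanned by the power-sum functions.
\end{rmq}

\end{document}
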